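# The arithmetic implicit renewal theorem without renewal theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kevei's arithmetic version of Goldie's implicit renewal theorem. Jensen's inequality shows that the normalized tail is bounded. Expanding a square shows that its increments tend to zero. A telescoping sum then identifies its limit. No renewal theorem, smoothing or compactness argument is used. A variant of the proof gives a necessary and sufficient condition for convergence at a given point.

## 1. The theorem and its earlier proofs

Let $A\ge 0$ and $X$ be independent real random variables, and let $\kappa,h>0$. Assume that

$$
\mathbf E A^\kappa=1,\qquad \mathbf E A^\kappa\log_+A<\infty,\qquad \log A\text{ given }A\neq0\text{ is arithmetic with span }h. \tag{A}
$$

The last condition means that $A\in\{0\}\cup\{e^{kh}:k\in\mathbb Z\}$ a.s., and that the integers $k$ with $\mathbf P(A=e^{kh})>0$ generate the group $\mathbb Z$. In particular, $A$ is not a.s. equal to $1$.

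Put $\mu=\mathbf E A^\kappa\log A$, where the integrand is $0$ on $\{A=0\}$. For $x,y>0$ and $n\in\mathbb Z$, put

$$
\Delta(y)=\mathbf P(X>y)-\mathbf P(AX>y),
$$

$$
f_n(x)=(xe^{nh})^\kappa\,\mathbf P(X>xe^{nh}),\qquad \psi_n(x)=(xe^{nh})^\kappa\,\Delta(xe^{nh}).
$$

**Theorem 1** (Kevei [10, Theorem 1]). *Assume (A) and*

$$
\int_0^\infty y^{\kappa-1}|\Delta(y)|\,dy<\infty. \tag{I}
$$

*Then there is a function $q:(0,\infty)\to[0,\infty)$, with $q(xe^h)=q(x)$ and $x^{-\kappa}q(x)$ nonincreasing, such that*

$$
\lim_{n\to\infty}f_n(x)=q(x)
$$

*at every continuity point $x$ of $q$. The convergence also holds at every $x$ for which $\sum_{n\in\mathbb Z}|\psi_n(x)|<\infty$, and at such points*

$$
q(x)=\frac h\mu\sum_{n\in\mathbb Z}\psi_n(x).
$$

*In particular, if this series converges absolutely for all $x>0$, then $f_n(x)\to q(x)$ for all $x>0$.*

### Earlier proofs

The nonarithmetic theorem is due to Goldie [5]. The arithmetic case was treated by Grincevičius [6] for $X\overset{d}{=}AX+B$, and by Iksanov [7, Theorem 1.3.8] for $X\overset{d}{=}AX\vee B$.

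Kevei's proof smooths a renewal equation and solves it in terms of the renewal measure. It then applies the key renewal theorem on the whole line, and removes the smoothing by a selection argument.

Earlier, Jelenković and Olvera-Cravioto [8, Theorem 3.6] had obtained the limit formula for almost every $x$, also from a key renewal theorem. They work in the more general setting of weighted trees, and assume $\mathbf E X_+^\beta<\infty$ for $0<\beta<\kappa$.

The shortest earlier route that I know combines these two papers. One iterates the renewal equation on almost every lattice $\{xe^{nh}\}$, applies the two-sided discrete key renewal theorem, and finishes by monotonicity.

All these routes leave the main difficulty to the renewal theorem. That difficulty cannot simply be bypassed, because Theorem 1 contains the finite-mean Erdős–Feller–Pollard theorem (see the remark after the proof).

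### What is new

Section 2 proves Theorem 1 using only Jensen's inequality, Fubini's theorem and dominated convergence. It does not iterate the equation, and it introduces no random walk or renewal measure. Two estimates replace both the renewal theorem and the reduction to it:

- the Jensen inequality (2), which bounds the tail directly;
- the quadratic estimate (4), which shows that the increments of the normalized tail are square summable.

To my knowledge this proof is new. Section 3 contains two complements, which are not needed for Theorem 1. The first replaces absolute convergence of the series by a necessary and sufficient condition. The second gives one short reduction for both of the variants of Theorem 1 proved in [10].

Several ingredients are classical. The change of measure is that of Grincevičius and Goldie, and the almost-everywhere viewpoint appears in [8]. The summation in Step 3 goes back to Erdős, Feller and Pollard [3]; see Karlin [9] for bounded solutions of two-sided equations. The identity in Step 2 is the usual one in $L^2$ proofs of Liouville and Choquet–Deny theorems.

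## 2. Proof of Theorem 1

Replacing $(A,X,h,x)$ by $(A^\kappa,X_+^\kappa,\kappa h,x^\kappa)$ preserves the hypotheses and leaves $f_n$, $\psi_n$ and $h/\mu$ unchanged. So assume $\kappa=1$ and $X\ge0$, and put $b=e^h$.

Since $\mathbf EA=1$, we can define an integer-valued random variable $\xi$ by

$$
\mathbf P(\xi=k)=p_k:=b^k\,\mathbf P(A=b^k).
$$

By (A), and since $a\log a$ is bounded on $(0,1]$, we have $\mathbf E|\xi|<\infty$. Also $\mathbf E\xi=\mu/h>0$, because $a\log a>a-1$ for all $a\ge0$ other than $1$.

In Steps 1–3, fix $x>0$ with $\sum_n|\psi_n(x)|<\infty$, and omit it from the notation. Put

$$
y_n=xb^n,\qquad t_N=\sum_{n\le N}y_n=\frac{y_N}{1-b^{-1}},\qquad S_N=\sum_{n\le N}\psi_n .
$$

Conditioning on $A$ gives $y_n\mathbf P(AX>y_n)=\sum_kp_kf_{n-k}$. Hence

$$
\psi_n=f_n-\mathbf Ef_{n-\xi}. \tag{1}
$$

### Step 1. The sequence $(f_n)$ is bounded

For $z\ge0$ let $\varphi(z)=\sum_{n\in\mathbb Z}y_n\mathbf 1\{z>y_n\}$. Thus $\varphi(0)=0$, and $\varphi(z)=t_N$ for $y_N<z\le y_{N+1}$.

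Put $Y=\varphi(X)$. Since $\varphi(bz)=b\varphi(z)$, we have $\varphi(AX)=AY$. Restricting the sum that defines $\varphi(z)$ to $n\le N$ gives $\min(\varphi(z),t_N)$. Therefore

$$
S_N=\mathbf E\big[\min(Y,t_N)-\min(AY,t_N)\big].
$$

Condition on $Y$. The bracket has nonnegative conditional mean, by Jensen's inequality and $\mathbf EA=1$. On $\{Y=t_N\}$ that conditional mean equals $c\,t_N$, where $c=\mathbf E(1-A)_+$. Here $c>0$, since $\mathbf EA=1$ and $A\not\equiv1$. Thus

$$
c\,t_N\,\mathbf P(y_N<X\le y_{N+1})\le S_N. \tag{2}
$$

Divide by $c\,t_N$ and sum over $N\ge n$. Since $\sum_{N\ge n}1/t_N=1/y_n$, we obtain

$$
0\le f_n\le M:=c^{-1}\sup_N S_N<\infty\qquad\text{for all }n\in\mathbb Z. \tag{3}
$$

### Step 2. For every $k\in\mathbb Z$, $f_n-f_{n-k}\to0$ as $n\to\infty$

By (1) and the identity $(u-v)^2=2u(u-v)+v^2-u^2$,

$$
\mathbf E(f_n-f_{n-\xi})^2=2f_n\psi_n+\mathbf E\big(f_{n-\xi}^2-f_n^2\big).
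$$

Sum over $|n|\le L$. The sum $\sum_{|n|\le L}(f_{n-\xi}^2-f_n^2)$ telescopes and is at most $|\xi|M^2$. Letting $L\to\infty$ gives

$$
\sum_kp_k\sum_n(f_n-f_{n-k})^2\le 2M\sum_n|\psi_n|+M^2\,\mathbf E|\xi|<\infty. \tag{4}
$$

So $f_n-f_{n-k}\to0$ whenever $p_k>0$. The integers $k$ for which $f_n-f_{n-k}\to0$ form a subgroup of $\mathbb Z$. By the span assumption, this subgroup is $\mathbb Z$.

### Step 3. The limit

Sum (1) over $n\le N$. Fubini's theorem applies because $f_n$ and $\mathbf Ef_{n-\xi}$ are both at most $y_n$. We get $S_N=\mathbf E\,W_N(\xi)$, where

$$
W_N(k)=\sum_{n\le N}(f_n-f_{n-k})=
\begin{cases}
\ \ \sum_{N-k<n\le N}f_n, & k\ge0,\\[2pt]
-\sum_{N<n\le N-k}f_n, & k<0.
\end{cases}
$$

By Step 2, $W_N(k)-kf_N\to0$ as $N\to\infty$ for each $k$. By (3), $|W_N(k)-kf_N|\le M|k|$. Dominated convergence therefore gives

$$
S_N-f_N\,\mathbf E\xi\longrightarrow0. \tag{5}
$$

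Hence $f_N\to(h/\mu)\sum_n\psi_n$.

### Step 4. Continuity points

Let $D=\{x>0:\sum_n|\psi_n(x)|<\infty\}$. We have shown that $f_n$ converges on $D$, with the stated limit. For every $a>0$, condition (I) gives

$$
\int_a^{ab}\sum_{n\in\mathbb Z}|\psi_n(x)|\,\frac{dx}x=\int_0^\infty|\Delta(y)|\,dy<\infty. \tag{6}
$$

So $D$ contains almost every $x>0$, and in particular it is dense.

Define $q(x)=\limsup_{n\to\infty}f_n(x)$ for all $x>0$. Since $f_n(bx)=f_{n+1}(x)$, we have $q(bx)=q(x)$. Each $f_n(x)/x$ is nonincreasing in $x$, and hence so is $q(x)/x$. As $q$ is finite on $D$, it is finite everywhere.

If $z\in D$ and $z>x$, then

$$
\liminf_{n\to\infty}\frac{f_n(x)}x\ \ge\ \lim_{n\to\infty}\frac{f_n(z)}z=\frac{q(z)}z.
$$

When $q$ is continuous at $x$, letting $z\downarrow x$ in $D$ gives $\liminf_n f_n(x)\ge q(x)$. Thus $f_n(x)\to q(x)$. This proves Theorem 1. $\qquad\blacksquare$

**Remark (the discrete renewal theorem is a special case).** Let $(p_k)_{k\ge1}$ be an aperiodic probability distribution with finite mean $m$ and renewal sequence $(u_n)$. Let $\mathbf P(A=2^k)=2^{-k}p_k$, and put the remaining mass $\pi>0$ at $0$. Let $X$ be the product of the terms preceding the first zero in a sequence of independent copies of $A$.

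Then $\mathbf P(X=2^n)=\pi2^{-n}u_n$. Also $X\overset d=AX+\mathbf 1\{A=0\}$, so $\Delta(y)=\pi\mathbf 1\{y<1\}$. Theorem 1 with $\kappa=1$ gives $f_n(1)\to\pi/m$. Hence

$$
u_n=\frac{2f_{n-1}(1)-f_n(1)}{\pi}\longrightarrow\frac1m .
$$

## 3. Two complements

### 3.1. The exact condition for convergence at a point

Since $|\psi_n(x)|\le(xe^{nh})^\kappa$, the series $\sum_n\psi_n(x)$ always converges absolutely at $-\infty$. At $+\infty$, ordinary convergence is exactly what is needed.

**Theorem 2.** *Assume only (A), and fix $x>0$. Then $f_n(x)$ has a finite limit as $n\to\infty$ if and only if $S_N=\sum_{n\le N}\psi_n(x)$ has a finite limit as $N\to\infty$. In that case $\lim f_n(x)=(h/\mu)\lim S_N$.*

*Proof.* Normalize as in Section 2. The derivation of (5) used only that $(f_n)$ is bounded and that $f_n-f_{n-k}\to0$ for every $k$. Both hold if $f_n$ has a finite limit, since $f_n\le x$ for $n\le0$. This proves "only if".

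Conversely, suppose that $S_N$ has a finite limit. Step 1 used only $\sup_N S_N<\infty$, so (3) holds. Also $\psi_n\to0$. It remains to recover the conclusion of Step 2, which we do by the classical extremal argument of [3] and [4, Chapter XI].

Fix $k$ with $p_k>0$ and fix a sign. Put

$$
d_n=\pm(f_n-f_{n-k}),\qquad \lambda=\limsup_{n\to\infty}d_n,\qquad g_n=\lambda-d_n .
$$

The sequence $g_n$ is bounded, and its negative part tends to $0$. By (1), $g_n-\mathbf Eg_{n-\xi}\to0$. Bounded convergence therefore gives

$$
p_k|g_{n-k}|\le\mathbf E|g_{n-\xi}|=\mathbf Eg_{n-\xi}+2\,\mathbf E(g_{n-\xi})_-=g_n+o(1).
$$

Choose $n_i\to\infty$ with $g_{n_i}\to0$. By induction, $g_{n_i-jk}\to0$ for every $j\ge0$. Adding the relations $d_{n_i-jk}\to\lambda$ for $0\le j<J$ gives

$$
J|\lambda|=\lim_{i\to\infty}|f_{n_i}-f_{n_i-Jk}|\le M .
$$

As $J$ is arbitrary, $\lambda=0$. This holds for both signs, so $f_n-f_{n-k}\to0$. The subgroup argument of Step 2 extends this to all $k$, and (5) finishes the proof. $\qquad\blacksquare$

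### 3.2. The infinite-mean and defective variants

Kevei also proves versions of Theorem 1 with $\mu=\infty$ and with $\mathbf EA^\kappa<1$ [10, Theorems 4 and 7]. Each starts from a quoted asymptotic formula for the renewal sequence, and then uses smoothing and a separate key renewal lemma. The next statement replaces the smoothing and both lemmas.

Let $\Pi_m$ be a product of $m$ independent copies of $A$, independent of $X$, with $\Pi_0=1$. The renewal sequence is

$$
u_n=e^{\kappa nh}\sum_{m\ge0}\mathbf P(\Pi_m=e^{nh}).
$$

**Proposition 3.** *Let $A\in\{0\}\cup e^{h\mathbb Z}$ a.s., with $A\not\equiv1$ and $\mathbf EA^\kappa\le1$. Suppose that $u_n>0$ for large $n$, that $u_{n+1}/u_n\to1$, and that*

$$
\int_0^\infty y^{\kappa+\delta-1}|\Delta(y)|\,dy<\infty\quad\text{for some }\delta>0 .
$$

*Then there is $q:(0,\infty)\to[0,\infty)$, with $q(xe^h)=q(x)$ and $x^{-\kappa}q(x)$ nonincreasing, such that $f_n(x)/u_n\to q(x)$ at every continuity point of $q$.*

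*Proof.* As before take $\kappa=1$, $X\ge0$, $b=e^h$ and $y_n=xb^n$; this replaces $\delta$ by $\delta/\kappa$. Put $r=b^{\min(\delta,1/2)}>1$.

The computation (6), with the extra weight $y^\delta$, shows that $\sum_jb^{\delta j}|\psi_j(x)|<\infty$ for almost every $x$. Fix such an $x$. Using $|\psi_j|\le xb^j$ for $j<0$, we get

$$
\sum_{j\in\mathbb Z}r^{|j|}|\psi_j|<\infty. \tag{7}
$$

The hypotheses give $\gamma:=\mathbf E\sqrt A<1$. By Markov's inequality, $\Pi_m\to0$ in probability and $u_i\le b^{i/2}/(1-\gamma)$ for all $i$.

Choose $n_0$ such that $u_n>0$ and $r^{-1}\le u_{n+1}/u_n\le r$ for $n\ge n_0$. Put $C=\sup_{i\le n_0}u_i/u_{n_0}<\infty$. Then

$$
u_{n-j}\le C\,r^{|j|}u_n\qquad(n\ge n_0,\ j\in\mathbb Z). \tag{8}
$$

Indeed, if $n-j\ge n_0$, this follows by multiplying consecutive ratios. Otherwise $u_{n-j}\le Cu_{n_0}\le Cr^{n-n_0}u_n\le Cr^ju_n$.

Telescoping and conditioning on $\Pi_m$ give, for $n\ge n_0$,

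$$
f_n=y_n\sum_{m\ge0}\big[\mathbf P(\Pi_mX>y_n)-\mathbf P(\Pi_{m+1}X>y_n)\big]=\sum_{j\in\mathbb Z}\psi_j\,u_{n-j}.
$$

The rearrangement is justified by (7) and (8). The same two bounds give $f_n/u_n\to\sum_j\psi_j$ by dominated convergence.

Thus $f_n(x)/u_n$ converges on a dense set of $x$. Now apply the argument of Step 4 to $q(x)=\limsup_nf_n(x)/u_n$, whose periodicity follows from $u_{n+1}/u_n\to1$. $\qquad\blacksquare$

In the two variants, the formulas quoted in [10] have the form $u_n\sim Kw_n$ with a constant $K>0$.

- In the infinite-mean case, $1/w_n=\int_0^{nh}\mathbf E[A^\kappa;\log A>s]\,ds$, which is regularly varying. This is the strong renewal theorem; see [2] and [11, Appendix].
- In the defective case, $w_n=e^{\kappa nh}\,\mathbf P(A=e^{nh})$, and $w_{n+1}\sim w_n$ by hypothesis; see [1] and [11, Appendix].

In both cases $u_{n+1}/u_n\to1$, so Proposition 3 gives Theorems 4 and 7 of [10] from the same inputs. I do not reprove these two asymptotic formulas. They play no part in Theorems 1 and 2 or in the proof of Proposition 3.
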